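# The existence of a C\*-algebra for the canonical commutation relations of a quantum field is independent of ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** For finitely many degrees of freedom there is a C\*-algebra whose representations are exactly the continuous representations of the canonical commutation relations (CCR), with the Weyl operators acting as multipliers. Whether such a *full host algebra* exists for a quantum field has been an open problem. We prove that its existence is independent of ZFC for the standard test function spaces: finite sequences, Schwartz functions and compactly supported smooth functions. We also prove in ZFC that such an algebra is never separable, is never symplectically covariant, and does not exist for Hilbert space test functions.

## 1. The problem and the results

Let $(S,\sigma)$ be a real locally convex space with a continuous symplectic form. A *Weyl system* is a strongly continuous map $W$ from $S$ to the unitaries of a Hilbert space with

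$$W(f)W(g)=e^{-i\sigma(f,g)/2}\,W(f+g).\tag{1}$$

For a nondegenerate representation $\pi$ of a C\*-algebra $A$, let $\tilde\pi$ be its extension to the multiplier algebra $M(A)$.

**Definition** ([Gr2, GN1]). A *full host algebra* for $S$ is a C\*-algebra $A$ with a map $\eta:S\to U(M(A))$ satisfying (1), such that on every Hilbert space $\pi\mapsto\tilde\pi\circ\eta$ is a bijection from the nondegenerate representations of $A$ onto the Weyl systems. For a topological group, one uses instead a homomorphism $\eta$ and the continuous unitary representations.

In finite dimensions the compact operators form a full host algebra. Forger and Paulino [FP] build their DFR-algebras on this correspondence. They call its extension to quantum field theory "completely open" [FP, end of §3].

### Previous results

The Weyl algebra and the resolvent algebra [BG] exist in every dimension, but both have non-regular representations.

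The existence of a full host algebra in infinite dimensions was asserted in [Gr1]. A general existence and uniqueness theorem in [Gr2] proved to be wrong (see [GN1, §II]). Grundling and Neeb [GN1] then proposed a construction for $S$ of countable dimension. They withdrew it in [GN2], where they state that constructing a full host algebra in the non-locally compact setting "remains an open problem".

The valid constructions host only part of the representation theory [Ne, NSZ], or have additional representations, as in [GN3] for the group $\mathbb R^{(\mathbb N)}$. The known obstruction is a lack of irreducible representations [GN1, §II]. It does not apply to the standard test function spaces.

### New results

Section 2 defines a class of *test function spaces*. Its nuclear members include

$$\mathbb C^{(\mathbb N)},\qquad \mathcal S(\mathbb R^d,\mathbb C),\qquad C_c^\infty(\mathbb R^d,\mathbb C),\qquad\text{with }\sigma(f,g)=\operatorname{Im}\langle f,g\rangle.\tag{2}$$

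The first is the space of [GN1], whose Weyl systems are the regular representations of the CCR. The other two are spaces of Cauchy data of a scalar field.

Consider the following statement.

> $(\star)$ For every family $(C_x)_{x\in\mathbb N^{\mathbb N}}$ of $\sigma$-compact subsets of $\mathbb N^{\mathbb N}$ there is a Borel probability measure $\mu$ on $\mathbb N^{\mathbb N}$ such that $\{x:\mu(C_x)=0\}$ is not $\mu$-null.

We also use the hypothesis $\operatorname{cov}(\mathcal M)=\mathfrak c$. It is equivalent to saying that, in a countable poset, any family of fewer than $\mathfrak c$ dense sets is met by a filter [BJ]. It follows from the continuum hypothesis (CH), and also from Martin's axiom.

**Theorem A.** Let $S$ be a nuclear test function space.

1. If $\operatorname{cov}(\mathcal M)=\mathfrak c$, then $S$ has a full host algebra, which is a direct sum of simple separable AF algebras.
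2. If $(\star)$ holds, then $S$ has no full host algebra.
3. If ZFC is consistent, so is ZFC + $(\star)$.

Hence the existence of a full host algebra for $S$ is independent of ZFC.

**Theorem B (ZFC).** Let $S$ be a test function space with a full host algebra $(A,\eta)$.

1. $S$ is nuclear. In particular $\ell^2$ has no full host algebra.
2. The density character of $A$ is at least the dominating number $\mathfrak d$. In particular $A$ is not separable.
3. If $S$ is one of the spaces (2), there is a topological symplectic automorphism $g$ of $S$ such that no automorphism of $A$ sends $\eta(f)$ to $\eta(gf)$ for all $f$.

By part 3, no construction that is functorial in $(S,\sigma)$ exists, whatever set-theoretic axioms are added.

**Theorem C.** The existence of a full host algebra for the group $\mathbb R^{(\mathbb N)}=\varinjlim\mathbb R^n$ is independent of ZFC. In contrast, ZFC proves that the additive group of every nuclear Fréchet space has a separable full host algebra.

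We make no claim about symplectic spaces outside the class of Section 2. Forcing is used only in Section 5.

## 2. Test function spaces

Let $\mathbb N=\{0,1,\dots\}$. Fix a partition of $\mathbb N$ into finitely or countably many parts $\Lambda_0,\Lambda_1,\dots$. Fix real sequences $v^0,v^1,\dots$ with $v^0\ge1$ and $v^{j+1}\ge2v^j$ pointwise.

A *weight* is a sequence $w\ge1$ such that for every $i$ there is $j$ with $w\le v^j$ on $\Lambda_i$. The associated *test function space* is

$$S=\Big\{f\in\mathbb C^{\mathbb N}:\ \|f\|_w^2:=\sum_k w_k|f_k|^2<\infty\text{ for all weights }w\Big\},\qquad\sigma(f,g)=\operatorname{Im}\sum_k\bar f_kg_k .$$

The sets $\{\|f\|_w\le1\}$ form a base of neighbourhoods of $0$. The sequences supported in $\Lambda_i$ form a Fréchet space $S_i$, and $S$ is the locally convex direct sum of the $S_i$. The space $S$ is *nuclear* if for every weight $w$ there is a weight $w'$ with $\sum_k w_k/w'_k<\infty$. This is the Grothendieck–Pietsch criterion.

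Write $e_k$ for the basis vectors. Let $S_{\mathbb Q}$ be the countable dense subgroup of finitely supported sequences with entries in $\mathbb Q[i]$.

**Examples.**

- Singleton parts give $\mathbb C^{(\mathbb N)}$ with its inductive limit topology.
- One part with $v^j_k=2^j$ gives $\ell^2$.
- One part with $v^j_k=(k+2)^j$ gives $\mathcal S(\mathbb R^d)$ in the Hermite basis.
- Infinitely many copies of the preceding example give $C_c^\infty(\mathbb R^d)$. Here one uses tensor products of a smooth orthonormal local sine basis [CM], with one part for each window.

## 3. Existence

In this section $S$ is nuclear.

### Occupation numbers

Let $W$ satisfy (1) on $\mathbb C^{(\mathbb N)}$ and be *regular*, that is, strongly continuous on finite-dimensional subspaces. By the Stone–von Neumann theorem, for each $k$ there is a unique normal unital representation $\theta_k$ of $B(\ell^2(\mathbb N^k))$ carrying the Schrödinger Weyl operators of the first $k$ modes to those of $W$.

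The number operators $N_0,N_1,\dots$ commute. By Kolmogorov's theorem they have a joint spectral measure $E$ on $\mathbb N^{\mathbb N}$. Put $\mu_\xi=\langle\xi,E(\cdot)\xi\rangle$, and define the Borel set

$$X=\{x\in\mathbb N^{\mathbb N}:x\le w\text{ for some weight }w\}.$$

**Lemma 1.** For every Weyl system on $S$, $E(X)=1$.

*Proof.* We use Minlos's Gaussian averaging argument. For one mode, let $z$ be a rotation-invariant complex Gaussian with $\mathbb E|z|^2=4s$, where $0<s<1$. Then

$$\mathbb E\,W(z)=\frac1{1+s}\Big(\frac{1-s}{1+s}\Big)^{N}\le e^{-sN}.$$

Indeed, the average is diagonal by rotation invariance. Its entries follow from $\langle n|W(z)|n\rangle=e^{-|z|^2/4}L_n(|z|^2/2)$ and $\int_0^\infty e^{-pu}L_n(u)\,du=(p-1)^np^{-n-1}$, where $L_n$ is the Laguerre polynomial.

Fix a unit vector $\xi$ and $\varepsilon>0$. By continuity there is a weight $w$ with $\operatorname{Re}\langle\xi,W(f)\xi\rangle\ge1-\varepsilon-2\|f\|_w^2$ for all $f$. Choose a weight $w'$ with $\sum w_k/w_k'<\infty$. Average over the first $n$ modes independently, with parameters $s/w_k'$. This gives

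$$\int\exp\Big(-s\sum_{k<n}x_k/w_k'\Big)\,d\mu_\xi(x)\ge1-\varepsilon-8s\sum_kw_k/w_k'.$$

Let $n\to\infty$ and then $s\to0$. The set $\{x:\sum x_k/w_k'<\infty\}$ has $\mu_\xi$-measure at least $1-\varepsilon$, and it is contained in $X$. ∎

### Boxes

Let $0=k_0<k_1<\cdots$ and $\Delta_n=[k_n,k_{n+1})$. Let $F_n\subset\mathbb N^{\Delta_n}$ be nonempty finite sets with $\prod_nF_n\subset\{x\le w\}$ for some weight $w$. The associated *box* is

$$Z=\bigcup_nZ_n,\qquad Z_n=\{x:\ x|\Delta_m\in F_m\text{ for all }m\ge n\}.$$

A box is $\sigma$-compact and invariant under changing finitely many coordinates. The projection $E(Z)$ is therefore a function of $(N_k)_{k\ge l}$ for every $l$, so it commutes with all Weyl operators.

The algebras in the next lemma are Blackadar's infinite tensor products [Bl], which are also the building blocks of [GN1].

**Lemma 2.** For every box $Z$ there are a simple separable AF algebra $A_Z$ and a map $\eta_Z:S\to U(M(A_Z))$ satisfying (1), such that $\pi\mapsto\tilde\pi\circ\eta_Z$ is a bijection onto the Weyl systems with $E(Z)=1$.

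*Proof.* Put $H_n=\ell^2(\mathbb N^{k_n})$, and let $p_n$ be the projection of $\ell^2(\mathbb N^{\Delta_n})$ onto $\ell^2(F_n)$. Let $A_Z$ be the inductive limit of the algebras $K(H_n)$ along $a\mapsto a\otimes p_n$, with canonical maps $\iota_n$. It is simple, separable and AF.

The formula $j_n(b)\iota_m(a)=\iota_m((b\otimes1)a)$, for $m\ge n$, defines compatible unital homomorphisms $j_n:B(H_n)\to M(A_Z)$. On bounded sets they are continuous from the strong-\* topology to the strict topology. Applying them to the Schrödinger Weyl operators defines $\eta_Z$ on $\mathbb C^{(\mathbb N)}$.

Let $\pi$ be a nondegenerate representation of $A_Z$. Then $W=\tilde\pi\circ\eta_Z$ is regular and $\theta_{k_n}=\tilde\pi\circ j_n$. As $m\to\infty$, the multipliers $j_m(a\otimes p_n\otimes\dots\otimes p_{m-1})$ converge strictly to $\iota_n(a)$. Hence

$$\pi(\iota_n(a))=\theta_{k_n}(a)\,E(Z_n).\tag{3}$$

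So $W$ determines $\pi$, and nondegeneracy gives $E(Z)=1$.

Conversely, let $W$ be regular with $E(Z)=1$. The two factors on the right of (3) commute, and (3) defines compatible representations of the algebras $K(H_n)$. The resulting representation $\pi$ is nondegenerate because $E(Z_n)\uparrow1$. It satisfies $\tilde\pi\circ j_n=\theta_{k_n}$, so $\tilde\pi\circ\eta_Z=W$.

It remains to extend $\eta_Z$ to $S$. Let $a$ be the image under some $\iota_n$ of a matrix unit. Such elements span a dense \*-subalgebra. By (3) there is a weight $w$ such that $\pi(a)$ has range in that of $E(\{x\le w\})$, for every $\pi$. The standard estimate $\|W(ze_k)\xi-\xi\|\le\sqrt2|z|\,\|(N_k+1)^{1/2}\xi\|$ gives

$$\|\eta_Z(f)a-a\|\le2\sum_k|f_k|w_k^{1/2}\le2\Big(\sum_kw_k/w_k'\Big)^{1/2}\|f\|_{w'}\tag{4}$$

for $f\in\mathbb C^{(\mathbb N)}$. Here $w'$ is chosen, by nuclearity, to make the sum finite.

For $f\in S$ with truncations $f^{(n)}$, it follows that $\eta_Z(f^{(n)})$ converges strictly to a unitary $\eta_Z(f)$. The relations (1) and (4) persist. Thus every $\tilde\pi\circ\eta_Z$ is a Weyl system on $S$. Since a Weyl system is determined by its restriction to $\mathbb C^{(\mathbb N)}$, the lemma follows. ∎

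### Disjoint boxes

The first step of the next proof adapts Miller's argument that a union of fewer than $\operatorname{cov}(\mathcal M)$ closed null sets is null (see [BS]).

**Lemma 3.** If $\operatorname{cov}(\mathcal M)=\mathfrak c$, there is a family of pairwise disjoint boxes such that every Borel probability measure on $X$ is concentrated on countably many of them.

*Proof.* We first show the following. Given a probability measure $\mu$ on $X$ and fewer than $\mathfrak c$ boxes, all $\mu$-null, there is a box of positive measure disjoint from all of them.

Choose $j_i$ with $\mu\{x\le v^{j_i}\text{ on }\Lambda_i\}>1-2^{-i-2}$. This gives a weight $w$ for which the compact set $Q=\{x\le w\}$ has positive measure. Replace $\mu$ by its normalized restriction to $Q$.

Consider the countable poset of finite sequences $(\Delta_n,F_n)_{n<m}$, ordered by extension. The $\Delta_n$ are consecutive nonempty intervals starting at $0$, and we require

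$$F_n\subset Q|\Delta_n,\qquad\mu\{x:x|\Delta_n\in F_n\}>1-2^{-n-2}.$$

Write each given box as a countable union of compact sets. For each of these compact sets $L$ (and for $L=\emptyset$) and each $l$, consider the conditions having some $n\ge l$ with $F_n\cap(L|\Delta_n)=\emptyset$. We claim that they are dense.

Any condition can be lengthened by taking $F_n=Q|\Delta_n$. So suppose it has length $n\ge l$ and ends at $k$. By compactness of $L$, the sets $\{x:x|[k,k')\in L|[k,k')\}$ decrease, as $k'\to\infty$, to $\{x:x|[k,\infty)\in L|[k,\infty)\}$. This set lies in the box containing $L$, so it is null. For large $k'$ we can therefore append $\Delta_n=[k,k')$ and $F_n=(Q|\Delta_n)\setminus(L|\Delta_n)$.

A filter meeting all these dense sets defines a box of measure at least $1/2$. Every $x\in L$ has $x|\Delta_n\notin F_n$ for infinitely many $n$. So this box misses all the given ones.

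Now enumerate the probability measures on $X$ as $(\mu_\alpha)_{\alpha<\mathfrak c}$. At each stage we add countably many boxes, so before stage $\alpha$ there are fewer than $\mathfrak c$. Only countably many of them have positive $\mu_\alpha$-measure. If these do not carry $\mu_\alpha$, apply the first step to the normalized remainder of $\mu_\alpha$ and add the new box. Repeat this transfinitely. The added boxes are disjoint and have positive measure, so after countably many steps $\mu_\alpha$ is carried. ∎

**Proof of Theorem A(1).** Let $A$ be the $c_0$-direct sum of the algebras $A_Z$ over the boxes of Lemma 3, and let $\eta=(\eta_Z)_Z$.

For a Weyl system $W$, the projections $E(Z)$ are orthogonal and commute with $W$. They sum to $1$ by Lemmas 1 and 3, applied to each $\mu_\xi$. Lemma 2, applied to each summand, gives a representation $\pi$ with $\tilde\pi\circ\eta=W$.

Conversely, a nondegenerate representation of $A$ is a direct sum of nondegenerate representations $\pi_Z$ of the $A_Z$, so it yields a Weyl system. Since the boxes are disjoint, $E(Z)$ is the projection onto the space of $\pi_Z$. By Lemma 2, the Weyl system determines every $\pi_Z$. ∎

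## 4. Consequences of having a full host algebra

Let $S$ be any test function space and $(A,\eta)$ a full host algebra. Ideals are closed and two-sided.

Let $D\subset M(A)$ be the separable unital C\*-algebra generated by $\eta(S_{\mathbb Q})$. Each $\varphi\in A^*$ is normal in the universal representation, so it has a canonical extension $\tilde\varphi$ to $M(A)$.

**Lemma 4.**

(a) For every nondegenerate $\pi$, $\pi(A)''=\tilde\pi(D)''$. If $\varphi\in A^*$ and $\tilde\varphi|_D=0$, then $\varphi=0$.

(b) Every countably generated ideal of $A$ is separable.

(c) For $a\in A$ and $\varepsilon>0$ there is a weight $w$ with $\|\eta(f)a-a\|\le\varepsilon$ whenever $\|f\|_w\le1$.

*Proof.* (a) A unitary $u$ commuting with $\tilde\pi(D)$ commutes with the whole Weyl system, by continuity. Then $u\pi(\cdot)u^*$ and $\pi$ have the same Weyl system, so they are equal. Hence $\pi(A)\subset\tilde\pi(D)''$. The inclusion $\tilde\pi(D)\subset\pi(A)''$ always holds. For the second assertion, take $\pi$ universal.

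(b) Suppose $\varphi\in A^*$ vanishes on $Da$. By (a), the functional $b\mapsto\varphi(ba)$ is zero. The Hahn–Banach theorem gives $Aa\subset\overline{Da}$, and likewise $aA\subset\overline{aD}$. So the ideal generated by $a$ is the closed span of $DaD$, which is separable.

(c) The map $f\mapsto\eta(f)a$ is weakly continuous, because the universal representation gives a Weyl system. Its range is separable by (b).

Given $\delta>0$, the Fréchet space $S_i$ is therefore covered by countably many closed sets $\{f:\|\eta(f)a-b\|\le\delta\}$. One of them has an interior point $g$. Then $\|\eta(g+f)a-\eta(g)a\|\le2\delta$ for small $f\in S_i$. By (1), $\|\eta(f)a-a\|\le3\delta$ for small $f\in S_i$.

Take $3\delta=2^{-i-1}\varepsilon$ for the $i$-th part. For $f=\sum f^i$ with $f^i\in S_i$ we have $\|\eta(f)a-a\|\le\sum_i\|\eta(f^i)a-a\|$, which proves (c). ∎

### Squeezed vacua

Let $W_0$ be the Fock Weyl system over $\ell^2$, on the Fock space $\mathcal F$ with vacuum $\Omega$. For $t\in\mathbb R^{\mathbb N}$ put

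$$(g_tf)_k=e^{t_k/2}\operatorname{Re}f_k+ie^{-t_k/2}\operatorname{Im}f_k .$$

Let $T$ be the set of $t$ for which $(e^{|t_k|})_k$ is a weight, with the product topology.

For $t\in T$, the map $g_t:S\to\ell^2$ is continuous and symplectic, and has dense range. So $W_t=W_0\circ g_t$ is an irreducible Weyl system, with

$$\langle\Omega,W_t(f)\Omega\rangle=\exp(-\|g_tf\|^2/4).\tag{5}$$

Let $\pi_t$ be the corresponding representation of $A$, which is irreducible by Lemma 4(a). Let $\omega_t=\langle\Omega,\pi_t(\cdot)\Omega\rangle$. For an ideal $I$ put

$$U_I=\{t\in T:\pi_t(I)\ne0\}=\{t\in T:\omega_t|_I\neq0\}.$$

If $t$ and $t'$ differ in finitely many coordinates, then $W_t\cong W_{t'}$ by the Stone–von Neumann theorem. Hence $U_I$ is invariant under finite changes.

**Lemma 5.**

(a) If $P\subset T$ is compact and $I,J$ are ideals with $J$ separable, then $(P\cap U_J)\setminus U_I$ is $\sigma$-compact.

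(b) There are a separable ideal $I$ with $0\in U_I$ and a weight $w\ge4$ such that every $t\in U_I$ satisfies $e^{|t_k|}\le w_k$ for all but finitely many $k$.

(c) Let $\mu$ be a Borel probability measure on $\mathbb R^{\mathbb N}$ with $\int e^{|t_k|}d\mu\le w_k$ for all $k$ and some weight $w$. Then there is a separable ideal $J$ such that $\mu$-almost every $t$ belongs to $U_J$, and in particular to $T$.

(d) If $J$ is separable and $(J_\alpha)$ is any family of ideals, then $U_J\cap\bigcup_\alpha U_{J_\alpha}$ is covered by countably many $U_{J_\alpha}$.

*Proof.* (a) Let $b$ be a strictly positive element of $J$, so that $U_J=\{t:\omega_t(b)>0\}$. It suffices to show that $\{t\in T\setminus U_I:\omega_t(b)\ge\delta\}$ is closed in $T$ for each $\delta>0$.

Let a sequence $t^n$ in this set converge to $t\in T$. Let $\varphi$ be a weak\* cluster point of the states $\tilde\omega_{t^n}$ of $M(A)$, and put $\psi=\varphi|_A$. By (5), $\varphi=\tilde\omega_t$ on $D$, and this state of $D$ is pure.

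Since $0\le\tilde\psi\le\varphi$, we have $\tilde\psi=c\,\tilde\omega_t$ on $D$ for some $c\in[0,1]$. Lemma 4(a) gives $\psi=c\,\omega_t$. Now $\psi(b)\ge\delta$ and $\psi(I)=0$. Hence $c>0$, $\omega_t(b)\ge\delta$ and $\omega_t(I)=0$.

(b) Choose $a\in A_+$ with $\|\pi_0(a)\|>1/2$. Let $I$ be the ideal generated by $(a-\frac12)_+$. Let $u$ be the weight given by Lemma 4(c) for $a$ and $\varepsilon=1/4$.

If $t\in U_I$, then $\|\pi_t(a)\|>1/2$. So there is a unit vector $\xi=\pi_t(a)\zeta$ with $\|\zeta\|\le2$. It satisfies $\operatorname{Re}\langle\xi,W_t(f)\xi\rangle\ge1/2$ whenever $\|f\|_u\le1$.

Approximating $\xi$ by vectors with finitely many excited modes shows that

$$\sup_{z\in\mathbb C}\big|\langle\xi,W_0(ze_k)\xi\rangle-e^{-|z|^2/4}\big|\longrightarrow0\qquad(k\to\infty).$$

Taking $f=u_k^{-1/2}e_k$ and $f=iu_k^{-1/2}e_k$, we get $\exp(-e^{|t_k|}/(4u_k))\ge e^{-1}$ for large $k$. So $w=4u$ works.

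(c) For $f\in S$ we have $\int\|g_tf\|^2d\mu\le\|f\|_w^2$. Hence $W(f)=\int^\oplus W_0(g_tf)\,d\mu(t)$ is a Weyl system on the separable space $L^2(\mu;\mathcal F)$. Let $\pi$ be the corresponding representation of $A$. By Lemma 4(b), $\pi$ is nondegenerate on some separable ideal $J$.

By Lemma 4(a), $\tilde\pi$ maps the separable C\*-algebra $D+J$ into the decomposable operators. Its restriction to $D+J$ is therefore a direct integral of representations $\rho_t$ on $\mathcal F$ [Di, 8.3.1]. For almost every $t$,

$$\rho_t(J)\ne0\qquad\text{and}\qquad\rho_t(\eta(f))=W_0(g_tf)\quad\text{for all }f\in S_{\mathbb Q}.$$

Fix such a $t$. Then $\rho_t$ is irreducible, so it is nondegenerate on $J$. Since $J$ is an ideal of $M(A)$, $\rho_t$ extends uniquely to $M(A)$, and the extension is nondegenerate on $A$.

Thus $W_0\circ g_t$ agrees on $S_{\mathbb Q}$ with a Weyl system. Continuity at $0$ gives a weight $u$ with $\exp(-\|g_tf\|^2/4)\ge e^{-1}$ for all $f\in S_{\mathbb Q}$ with $\|f\|_u\le1$. Therefore $e^{|t_k|}\le4u_k$ for all $k$, so $t\in T$. The extension restricts to $\pi_t$ on $A$, and so $t\in U_J$.

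(d) The closed sum of the ideals $J\cap J_\alpha$ is separable, so it is the closed sum of countably many of them. An irreducible representation that is nonzero on both $J$ and $J_\alpha$ is nonzero on $J\cap J_\alpha$. It is then nonzero on one of these countably many ideals. ∎

**Proof of Theorems A(2) and B(2).** Take $I$ and $w$ from Lemma 5(b). Put

$$P=\prod_k\{0,\log(2w_k)\}\subset T,\qquad Z=P\setminus U_I .$$

Both $P\cap U_I$ and $Z$ are nonempty and invariant under finite changes within $P$. So both are dense in the Cantor set $P$. By Lemma 5(a), $P\cap U_I$ is $\sigma$-compact, so $Z$ is a $G_\delta$. By the Alexandrov–Urysohn theorem [Ke, 7.7], $Z$ is homeomorphic to $\mathbb N^{\mathbb N}$.

Fix a dense subset of $A$. For each $z\in Z$ choose an element of it on which $\pi_z$ does not vanish, and let $J_z$ be the ideal this element generates. The set $C_z=Z\cap U_{J_z}$ contains $z$. It is $\sigma$-compact by Lemmas 4(b) and 5(a). Since $\mathfrak d$ is the least number of $\sigma$-compact sets covering $\mathbb N^{\mathbb N}$, this proves B(2).

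Let $\mu$ be any Borel probability measure on $Z$, and let $Y=\{z:\mu(C_z)=0\}$. By Lemma 5(c), there is a separable $J$ such that $U_J$ contains almost every point. By Lemma 5(d), $Y\cap U_J$ is covered by countably many $C_z$ with $z\in Y$. Hence $Y$ is $\mu$-null. So $(\star)$ fails, which proves A(2). ∎

**Proof of Theorem B(1).** If $S$ is not nuclear, some $S_i$ is not nuclear. Thus there is $l$ with $\sum_{k\in\Lambda_i}v^l_k/v^j_k=\infty$ for all $j$. Choose disjoint finite sets $K_j\subset\Lambda_i$, for $j\ge l$, with $\sum_{k\in K_j}v_k^l/v_k^j\ge1$.

Define independent random coordinates as follows. For $k\in K_j$, let $t_k=\log v_k^j$ with probability $v_k^l/v_k^j$. In all other cases let $t_k=0$.

Then $\mathbb E\,e^{|t_k|}\le2v_k^l$. By the Borel–Cantelli lemma, almost surely there are infinitely many $j$ for which $e^{t_k}=v^j_k$ for some $k\in K_j$. So $t\notin T$ almost surely, contradicting Lemma 5(c). ∎

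**Proof of Theorem B(3).** For the spaces (2), products of weights are weights. So $T$ is a group, and each $g_s$ with $s\in T$ is a topological symplectic automorphism of $S$.

Suppose every $g_s$ is implemented by an automorphism $\alpha_s$ of $A$. Then $\pi_t\circ\alpha_s=\pi_{t+s}$. With $I$ and $w$ from Lemma 5(b), the sets $U_{\alpha_s(I)}=U_I-s$ cover $T$.

Let $\mu$ be the product of the uniform measures on $[0,4\log w_k]$. By Lemma 5(c) and (d), countably many sets $U_I-s$ cover almost every point. But $t\in U_I-s$ requires $|t_k+s_k|\le\log w_k$ for all large $k$. These events are independent and each has probability at most $1/2$. So every $U_I-s$ is null, a contradiction. ∎

## 5. The consistency of $(\star)$

We add a measure on $\mathbb N^{\mathbb N}$ for which every ground-model compact set is null, while the set of ground-model points is not. It will be the law of the coordinatewise product $z\cdot\tau$, where $\tau\in\mathbb N^{\mathbb N}$ is generic and $z\in2^{\mathbb N}$ is distributed according to the coin-tossing measure $\lambda$. Miller forcing, the usual way to add an unbounded real while preserving outer measure, cannot achieve this [Gt, §2].

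Our forcing belongs to Zapletal's class of actionable hypergraph forcings [Z2], and Lemma 7 adapts his properness argument. The additional point is that the argument works with both $z$ and $z\cdot\tau$ held fixed.

### The forcing

Write $\tau[k\to n]$ for $\tau$ with its $k$-th entry replaced by $n$. A *line in direction $k$* is a set $\{\tau[k\to n]:n\in\mathbb N\}$. A set is *thin* if it meets every line in a finite set.

Let $\mathcal I$ be the $\sigma$-ideal on $\mathbb N^{\mathbb N}$ generated by the thin Borel sets. Let $\mathbb P$ consist of the Borel sets not in $\mathcal I$, ordered by inclusion.

Let $\Gamma$ be the countable group of maps that apply finitely supported permutations of $\mathbb N$ to finitely many coordinates. It preserves $\mathcal I$.

Thin Borel sets are meagre, so $\mathbb P\neq\emptyset$. Indeed, suppose a Borel set $B$ is comeagre in a cylinder $O$. Some point of $O$ has its whole $\Gamma$-orbit outside $O\setminus B$. Then $B$ contains a line through that point.

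Throughout, $M$ is a countable elementary submodel of a large $H(\theta)$. A point is *$M$-generic* if, for every dense open $\mathcal O\subset\mathbb P$ in $M$, it lies in a member of $\mathcal O\cap M$. We use these standard facts [Z1, §§2.1–2.3].

- $\mathbb P$ adds a point $\dot\tau$ such that the generic filter consists of the conditions containing $\dot\tau$.
- Every condition in $M$ contains an $M$-generic point.
- A condition consisting of $M$-generic points is an $(M,\mathbb P)$-generic condition.
- (*Borel reading of names.*) If $\mathbb P$ is proper, then for every name $\dot f$ for a point of a Polish space, densely many conditions $B$ force $\dot f=F(\dot\tau)$ for some Borel function $F$ on $B$.

Let $\mathcal J$ consist of the Borel sets $G\subset\mathbb N^{\mathbb N}\times2^{\mathbb N}$ with $\{\tau:\lambda(G_\tau)>0\}\in\mathcal I$. Call a pair $(\tau,z)$ *$M$-generic* if $\tau$ is $M$-generic and $(\tau,z)$ lies in no member of $\mathcal J\cap M$.

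Every Borel set $G\in M\setminus\mathcal J$ contains an $M$-generic pair. To see this, choose an $M$-generic $\tau$ with $\lambda(G_\tau)>0$. It avoids every set in $\mathcal I\cap M$. So the sections at $\tau$ of the countably many sets in $\mathcal J\cap M$ are null, and we can choose $z\in G_\tau$ outside them.

**Lemma 6.** Let $G\subset\mathbb N^{\mathbb N}\times2^{\mathbb N}$ be Borel. Let $G^-$ be the set of $(\tau,z)\in G$ such that, for every $k$ with $z_k=0$, only finitely many $n$ satisfy $(\tau[k\to n],z)\in G$. Then $G^-\in\mathcal J$.

*Proof.* For $s\in2^m$ and $u\in\mathbb N^m$, let $B_{s,u}$ be the Borel set of all $\tau$ extending $u$ with $\lambda(G^-_\tau\cap[s])>\frac34\lambda([s])$. By the Lebesgue density theorem, these sets cover $\{\tau:\lambda(G^-_\tau)>0\}$. We show that each is thin.

A line in direction $k<m$ meets $B_{s,u}$ at most once. Suppose a line in direction $k\ge m$ contains infinitely many distinct points $\tau_i\in B_{s,u}$. The sets $G^-_{\tau_i}\cap[s]\cap\{z:z_k=0\}$ all have measure greater than $\frac14\lambda([s])$. So some $z$ lies in infinitely many of them. This contradicts the definition of $G^-$. ∎

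**Lemma 7.** Let $G\in M$ be Borel and let $(\tau_0,z)\in G$ be $M$-generic. Then

$$Q=\{\tau:\ (\tau,z)\in G,\ \ (\tau,z)\text{ is }M\text{-generic},\ \ z\cdot\tau=z\cdot\tau_0\}$$

is a condition of $\mathbb P$.

*Proof.* Give $\mathbb N^{\mathbb N}\times2^{\mathbb N}$ the topology generated by its Borel subsets that belong to $M$. Each such set is clopen in a finer Polish topology having a countable base of Borel sets in $M$. So the generated topology is Polish and has the usual Borel sets [Ke, 13.1 and 13.3].

The $M$-generic pairs form a $G_\delta$ in this topology. Hence

$$\Phi=\{\tau:(\tau,z)\text{ is }M\text{-generic and }z\cdot\tau=z\cdot\tau_0\}$$

is a Borel set and a Polish space. A base consists of the sets $\Phi_H=\{\tau\in\Phi:(\tau,z)\in H\}$ for Borel $H\in M$.

Let $\Gamma_z\subset\Gamma$ be the subgroup that changes only coordinates $k$ with $z_k=0$. Each of its elements belongs to $M$ and preserves $\mathcal I$ and $\mathcal J$. So $\Gamma_z$ acts on $\Phi$ by homeomorphisms.

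The set $Q=\Phi_G$ is nonempty and open in $\Phi$. Suppose $Q\in\mathcal I$. By the Baire category theorem, some thin Borel set $B$ is comeagre in some nonempty $\Phi_H$. Choose $\tau\in\Phi_H$ whose whole $\Gamma_z$-orbit avoids the meagre set $\Phi_H\setminus B$.

By Lemma 6, $H^-\in\mathcal J\cap M$, so $(\tau,z)\notin H^-$. Thus there is $k$ with $z_k=0$ such that $(\tau[k\to n],z)\in H$ for infinitely many $n$. These points $\tau[k\to n]$ lie in the orbit of $\tau$ and in $\Phi_H$, hence in $B$. This contradicts thinness. ∎

Taking $G=B\times2^{\mathbb N}$ for $B\in\mathbb P\cap M$ shows that **$\mathbb P$ is proper**.

Let $\mathcal C$ be the Polish space of sequences $f$ of clopen subsets of $2^{\mathbb N}$ with $\lambda(f(n))\le2^{-n}$. Write $f\sqsubseteq_jz$ if $z\notin f(n)$ for all $n\ge j$, and $f\sqsubseteq z$ if this holds for some $j$. Each set $\{z:f\not\sqsubseteq z\}$ is null, and every null set is contained in one of this form. So $z$ is random over a model exactly when $f\sqsubseteq z$ for all $f\in\mathcal C$ in that model.

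**Lemma 8.** $\mathbb P$ forces the following.

(a) No function in $V$ eventually dominates $\dot\tau$.

(b) The set $Y=\{z\in2^{\mathbb N}:z\cdot\dot\tau\in V\}$ is not null.

*Proof.* (a) Each set $\{\tau:\tau\le h\}$ is thin, and the points eventually dominated by $h$ form a countable union of such sets.

(b) Otherwise, by Borel reading of names, there are $B\in\mathbb P$ and a Borel map $F:B\to\mathcal C$ such that $B$ forces $F(\dot\tau)\not\sqsubseteq z$ for all $z\in Y$.

The set $G=\{(\tau,z):\tau\in B,\ F(\tau)\sqsubseteq z\}$ is not in $\mathcal J$. Take $M\ni G$ and an $M$-generic pair $(\tau_0,z)\in G$. The condition $Q\subset B$ of Lemma 7 forces both $z\cdot\dot\tau=z\cdot\tau_0\in V$ and $F(\dot\tau)\sqsubseteq z$. This is a contradiction. ∎

### Preservation under iteration

Elements $f_1^*,\dots,f_m^*\in\mathcal C$ *interpret* names $\dot f_1,\dots,\dot f_m$ for elements of $\mathcal C$ below $p$ if there are conditions $p\ge p^0\ge p^1\ge\cdots$ with $p^j\Vdash\dot f_i|j=f_i^*|j$ for all $i$ and $j$.

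A forcing is *preserving* if the following holds. Let $M$ contain $p$, the names and such an interpretation, and let $z$ be random over $M$. Then some $M$-generic condition below $p$ forces that

- $z$ is random over the generic extension of $M$, and
- $f_i^*\sqsubseteq_jz$ implies $\dot f_i\sqsubseteq_jz$, for all $i$ and $j$.

We use Shelah's preservation theorem in the form of [GK, §2] (see also [Go]):

> *A countable support iteration of proper preserving forcings has a dense subforcing that is preserving.*

Such an iteration keeps every non-null set $Y$ non-null. Indeed, suppose $p$ in the dense subforcing forces $\dot f\not\sqsubseteq z$ for all $z\in Y$. Take $M\ni p,\dot f$ and a point $z\in Y$ random over $M$. Some extension of $p$ then forces $\dot f\sqsubseteq z$, a contradiction.

**Lemma 9.** $\mathbb P$ is preserving.

*Proof.* Fix data as in the definition. Let $n_i$ be least with $f_i^*\sqsubseteq_{n_i}z$. Put

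$$K^*=\{y:f_i^*\sqsubseteq_{n_i}y\text{ for all }i\},\qquad\dot K=\{y:\dot f_i\sqsubseteq_{n_i}y\text{ for all }i\}.$$

Then $z\in K^*\in M$, and $p^j$ forces $\lambda(K^*\setminus\dot K)\le m2^{1-j}$.

Consider $\mathbb P$ followed by random forcing, with random real $\dot r$. Let $b$ be the Boolean value of "$\dot\tau\in p$ and $\dot r\in\dot K$". If $L\subset K^*$ is Borel of positive measure, then $p^j$ forces $\lambda(L\cap\dot K)>0$ for large $j$. So $b$ is compatible with $[\![\dot r\in L]\!]$.

Since $\dot r$ is also random over $V$, the map $L\mapsto[\![\dot r\in L]\!]$ is a complete embedding of the measure algebra into the Boolean completion of this two-step forcing.

Apply these facts in the transitive collapse of $M$. The real $z$ determines a generic filter on the measure algebra. This filter contains $K^*$, so all its members are compatible with $b$. Forcing with the quotient algebra over this countable model, we extend it to a generic filter on the two-step forcing that contains $b$.

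Let $\tau_0$ be the resulting $\mathbb P$-generic point. Then $z$ is random over $M[\tau_0]$, so $(\tau_0,z)$ is an $M$-generic pair. By Borel reading of names, $M$ contains a condition $B\subset p$ with $\tau_0\in B$ and Borel maps $F_i$ with $B\Vdash\dot f_i=F_i(\dot\tau)$. Because the filter contains $b$, the pair $(\tau_0,z)$ belongs to

$$G=\{(\tau,y):\tau\in B,\ F_i(\tau)\sqsubseteq_{n_i}y\text{ for all }i\}\in M.$$

The condition $Q\subset p$ of Lemma 7 is $(M,\mathbb P)$-generic. It forces $\dot f_i\sqsubseteq_{n_i}z$ for all $i$.

Finally, let $\dot f\in M$ name an element of $\mathcal C$. The condition $Q$ forces $\dot\tau$ into some $B'\in M$ on which $\dot f$ is read by a Borel map $F\in M$. The set $\{(\tau,y):\tau\in B',\ F(\tau)\not\sqsubseteq y\}$ belongs to $\mathcal J\cap M$. So $F(\tau)\sqsubseteq z$ for all $\tau\in Q\cap B'$, and hence $Q\Vdash\dot f\sqsubseteq z$. ∎

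**Proof of Theorem A(3).** Start with a model of CH, and iterate $\mathbb P$ with countable support for $\omega_2$ steps. Let $V_\alpha$ be the model at stage $\alpha$. Each iterand is proper and has the size of the continuum. The standard theory [Sh, Ch. III], [Go] therefore gives:

- cardinals are preserved, and $V_\alpha$ satisfies CH for $\alpha<\omega_2$;
- at a stage of uncountable cofinality, every real has already appeared at an earlier stage;
- every tail of the iteration is equivalent to a countable support iteration of $\mathbb P$.

In $V_{\omega_2}$, let $(C_x)$ be a family of $\sigma$-compact sets. Choose $h_x\in\mathbb N^{\mathbb N}$ eventually dominating every member of $C_x$. Each $V_\alpha$ with $\alpha<\omega_2$ has only $\aleph_1$ reals. Closing off in $\omega_1$ steps, we find $\delta<\omega_2$ of cofinality $\omega_1$ such that $h_x\in V_\delta$ for all $x\in V_\delta$.

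Let $\tau$ be the point added at stage $\delta$. Let $\mu$ be the image of $\lambda$ under $z\mapsto z\cdot\tau$.

Fix $x\in V_\delta$. By Lemma 8(a), $\tau_k>h_x(k)$ for infinitely many $k$. If $z\cdot\tau\in C_x$, then $z$ vanishes at all but finitely many of these $k$. Hence $\mu(C_x)=0$.

By Lemma 8(b), the set $\{z:z\cdot\tau\in V_\delta\}$ is not null in $V_{\delta+1}$. By Lemma 9 and the preservation theorem, it is not null in $V_{\omega_2}$. Hence $\mathbb N^{\mathbb N}\cap V_\delta$ is not $\mu$-null. It is contained in $\{x:\mu(C_x)=0\}$, so $(\star)$ holds. ∎

## 6. Proof of Theorem C

By the theorems of Stone and Kolmogorov, the continuous unitary representations of $\mathbb R^{(\mathbb N)}$ correspond to the Borel spectral measures on $\mathbb R^{\mathbb N}$.

**Existence when $\operatorname{cov}(\mathcal M)=\mathfrak c$.** Let $\mu$ be a probability measure on $\mathbb R^{\mathbb N}$, and let fewer than $\mathfrak c$ compact $\mu$-null sets be given. Consider finite sequences $(O_n)$ of finite unions of sets from a countable base, with $\mu(O_n)<2^{-n-2}$.

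For each given compact set, the sequences covering it are dense in this countable poset. A filter meeting these dense sets gives an open set of measure at most $1/2$ that contains all the given sets. Its complement contains a compact set of positive measure.

The recursion of Lemma 3 now yields disjoint compact sets $K_\alpha$ such that every probability measure is concentrated on countably many of them. Then $\bigoplus_\alpha C(K_\alpha)$, with $\eta(f)(t)=e^{i\langle f,t\rangle}$, is a full host algebra.

**Non-existence under $(\star)$.** Let $A$ be a full host algebra. The proofs of Lemma 4(a) and (b) apply unchanged. So $A=C_0(\Xi)$ is commutative, and every point of $\Xi$ has a second countable, hence $\sigma$-compact, open neighbourhood.

The one-dimensional representations identify $\Xi$ with $\mathbb R^{\mathbb N}$ as a set. All functions $t\mapsto e^{ist_k}$ are continuous on the first countable space $\Xi$. If $e^{isr_n}\to e^{isr}$ for all real $s$, then $r_n\to r$. So the topology of $\Xi$ refines the product topology.

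For $x$ in the closed subset $\mathbb N^{\mathbb N}\subset\mathbb R^{\mathbb N}$, choose a second countable open neighbourhood $O_x$ in $\Xi$. Then $C_x=O_x\cap\mathbb N^{\mathbb N}$ is $\sigma$-compact.

Let $\mu$ be a probability measure on $\mathbb N^{\mathbb N}$. The representation on $L^2(\mu)$ is nondegenerate on a separable ideal $C_0(O)$, so $\mu$ is concentrated on the $\sigma$-compact set $O$. Put $Y=\{x:\mu(C_x)=0\}$. Since $O$ is second countable, $Y\cap O$ is covered by countably many $C_x$ with $x\in Y$. So $Y$ is null, and $(\star)$ fails.

**Nuclear Fréchet spaces.** The dual of such a space $F$ is an increasing union of weak\* compact metrizable sets $K_n$. By Minlos's theorem [GV, Ch. IV], the continuous unitary representations of $F$ correspond to the spectral measures on $F'$.

Let $\Xi$ be the topological disjoint union of the sets $K_n\setminus K_{n-1}$. It is locally compact and second countable, and it has the same measurable sets as $F'$. Hence $C_0(\Xi)$, with $\eta(f)(t)=e^{it(f)}$, is a separable full host algebra. ∎

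## References

- [BJ] T. Bartoszyński, H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
- [BS] T. Bartoszyński, S. Shelah, Closed measure zero sets, *Ann. Pure Appl. Logic* 58 (1992).
- [Bl] B. Blackadar, Infinite tensor products of C\*-algebras, *Pacific J. Math.* 72 (1977).
- [BG] D. Buchholz, H. Grundling, The resolvent algebra: a new approach to canonical quantum systems, *J. Funct. Anal.* 254 (2008).
- [CM] R. Coifman, Y. Meyer, Remarques sur l'analyse de Fourier à fenêtre, *C. R. Acad. Sci. Paris* 312 (1991).
- [Di] J. Dixmier, *C\*-Algebras*, North-Holland, 1977.
- [FP] M. Forger, D. V. Paulino, C\*-completions and the DFR-algebra, arXiv version of December 2014.
- [GV] I. M. Gelfand, N. Ya. Vilenkin, *Generalized Functions*, Vol. 4, Academic Press, 1964.
- [Go] M. Goldstern, Tools for your forcing construction, in *Set Theory of the Reals*, Israel Math. Conf. Proc. 6, 1993.
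- [GK] M. Goldstern, J. Kellner, New reals: can live with them, can live without them, arXiv:math/0505471.
- [Gt] T. Goto, Forcing and cardinal invariants of universally null sets, arXiv:2607.12936.
- [Gr1] H. Grundling, A group algebra for inductive limit groups. Continuity problems of the canonical commutation relations, *Acta Appl. Math.* 46 (1997).
- [Gr2] H. Grundling, Generalising group algebras, *J. London Math. Soc.* 72 (2005); arXiv:math/0410128.
- [GN1] H. Grundling, K.-H. Neeb, Full regularity for a C\*-algebra of the canonical commutation relations, *Rev. Math. Phys.* 21 (2009), 587–613.
- [GN2] H. Grundling, K.-H. Neeb, Erratum to [GN1], *Rev. Math. Phys.* 30 (2018); appended to arXiv:math/0605413.
- [GN3] H. Grundling, K.-H. Neeb, Infinite tensor products of $C_0(\mathbb R)$: towards a group algebra for $\mathbb R^{(\mathbb N)}$, arXiv:1001.1012.
- [Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
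- [Ne] K.-H. Neeb, A complex semigroup approach to group algebras of infinite dimensional Lie groups, arXiv:0709.1062.
- [NSZ] K.-H. Neeb, H. Salmasian, C. Zellner, Smoothing operators and C\*-algebras for infinite dimensional Lie groups, arXiv:1505.02659.
- [Sh] S. Shelah, *Proper and Improper Forcing*, 2nd ed., Springer, 1998.
- [Z1] J. Zapletal, *Forcing Idealized*, Cambridge University Press, 2008.
- [Z2] J. Zapletal, Hypergraphs and proper forcing, arXiv:1710.10650.
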